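\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[subsection]{Problem}
\newtheorem{example}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrO}{\mathcal{O}}
\newcommand{\scrY}{\mathcal{Y}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\dyn}[1]{(F_1,\ldots,F_n)^{#1}_Z}

\title[Dynamic excess intersection for all weights]{Dynamic excess intersection for all weights and the optimal threshold for ordered multiplicities}
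\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limits as $t\to0$ of the solutions of a perturbed square system $f_i=t^{r_i}g_i$. Lazarsfeld [Compos.\ Math.\ 43, 1981] described them for equal weights $r_i$, and Mondal [arXiv:2502.18276] for weights whose successive ratios exceed an unspecified constant. We describe them for all weights, on any variety and in any characteristic. The weights fall into finitely many convex chambers, separated by walls which we determine, and in each chamber the multiplicities are given by a determinantal formula. We also find the optimal threshold in Mondal's theorem: for degrees $d_1,\ldots,d_n\ge2$, the dynamic multiplicities of every system in $\pp^n$ equal its ordered multiplicities if and only if $r_i\ge d_1\cdots d_i\,r_{i+1}$ for all $i<n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
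Let $F_1,\ldots,F_n$ be divisors with equations $f_1,\ldots,f_n$ on an $n$-dimensional variety $X$. If they do not meet properly, one can still distribute their intersection number among subvarieties of $\bigcap_iF_i$ by perturbing the equations and following the solutions back. The outcome depends on the relative sizes of the perturbations. This raises the following problem.

\begin{problem}\label{problem}
Given positive integers $r_1,\ldots,r_n$ and a subvariety $Z$ of $X$, find the number $\dyn{r}$ of solutions of
\begin{equation}\label{eq:system}
f_1-t^{r_1}g_1=\cdots=f_n-t^{r_n}g_n=0
\end{equation}
that tend to general points of $Z$ as $t\to0$, where the $g_i$ are generic in base-point free linear systems.
\end{problem}

\subsection{}
Lazarsfeld \cite{Laz}, correcting a proposal of Severi \cite{Sev}, solved the case $r=(1,\ldots,1)$; see also \cite[Chapter 11]{Ful}. Mondal \cite{Mon} treated the opposite extreme. His main theorem says that there is a constant $\nu$ such that $\dyn{r}$ is independent of $r$ when all $r_i/r_{i+1}>\nu$. The common value is the \emph{ordered intersection multiplicity} $\dyn{\ord}$, which he computes by intersecting the $F_i$ one at a time. The theorem gives no value for $\nu$, does not cover the remaining weights, and uses a genericity condition on $g$ that depends on $r$.

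\subsection{}
We solve Problem \ref{problem} for every $r$, with one genericity condition for all $r$ (Theorems \ref{thm:all}, \ref{thm:walls} and \ref{thm:det}). We then show that the ordered formula holds as soon as $r_i>\mu_ir_{i+1}$, where the $\mu_i$ are multiplicities of cycles that already occur in that formula (Theorem \ref{thm:threshold}). For projective systems of given degrees this yields the exact range of weights in which the formula always holds (Theorem \ref{thm:optimal}). In particular the best constant for hypersurfaces of degrees $d_i\ge 2$ in $\pp^n$ is $\nu=d_1\cdots d_{n-1}$.

\subsection{Related work}
The passage from a normal cone to limits of solutions is that of \cite{Laz} and \cite[Chapter 11]{Ful}; Theorem \ref{thm:all} combines a weighted version of it with the Gr\"obner fan \cite{Stu}. The convexity in Theorem \ref{thm:walls} is a local counterpart of a property of Chow polytopes \cite{KSZ}. Intersecting one divisor at a time goes back to St\"uckrad and Vogel \cite{SV}, and van Gastel \cite{vG} related their procedure to normal cones. There is an analytic parallel in the products of residue currents of Coleff and Herrera \cite{CH} and of Passare \cite{Pas}, whose limits along monomial paths are constant off finitely many hyperplanes.

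Our threshold rests on a separation inequality of the kind proved by Cygan \cite{Cyg} and Koll\'ar \cite{Kol99}. We prove the version we need in the appendix. The extremal systems are variants of the Masser--Philippon example for the effective Nullstellensatz (see \cite{Kol88}), and Theorem \ref{thm:bound} uses a Perron-type degree bound, as in \cite{Jel}.

\subsection{}
Section \ref{sec:overview} contains the definitions, the main results and two examples. Part 1 treats arbitrary weights and Part 2 the ordered range. The proofs do not use the dynamic results of \cite{Mon}, and alterations are needed only for Theorem \ref{thm:det}.

\section{An overview of weighted multiplicities and the main results}\label{sec:overview}

\subsection{Limit cycles}
We work over an algebraically closed field $\kk$. Varieties are irreducible, and valuations are $\qq$-valued and trivial on $\kk$. Let $X$ be a variety of dimension $n$ with line bundles $L_1,\ldots,L_m$. Let $f_i$ be a section of $L_i$, possibly zero, with zero scheme $F_i$. We take $m=n$ whenever we speak of limit cycles or of the numbers $\dyn{r}$. The statements about cones hold for every $m$, and we will use this. Put $[m]:=\{1,\ldots,m\}$. A \emph{weight} is an element of $\qq_{>0}^m$. Scaling a weight changes nothing below, so we clear denominators when convenient.

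Let $g=(g_1,\ldots,g_n)$ be sections of the $L_i$, with zero schemes $G_i$. Let $\Sigma\subseteq X\times\aaa^1$ be the closure of the set of solutions of \eqref{eq:system} with $t\ne0$. Suppose that every component of $\Sigma$ meeting $t=0$ is a curve. Count each such component with the intersection multiplicity of the equations \eqref{eq:system} along it, and intersect with $t=0$. The resulting zero-cycle on $X$ is the \emph{limit cycle} $\Lambda_r(g)$.

We fix finite-dimensional base-point free spaces $\scrL_i$ of sections of $L_i$. ``Generic $g$'' refers to a nonempty open subset of $\scrL:=\prod_i\scrL_i$.

\subsection{Weighted normal cones}
Let $\pi:E\to X$ be the total space of $L_1\oplus\cdots\oplus L_m$, with local fiber coordinates $w_1,\ldots,w_m$. The torus $T:=(\kk^*)^m$ acts by scaling the $w_i$. Let $C_r$ be the scheme-theoretic fiber over $t=0$ of the closure in $E\times\aaa^1$ of the variety
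\[
\{(x,w,t): t\neq0,\ f_i(x)=t^{r_i}w_i\text{ for all }i\}.
\]
It is empty or of pure dimension $n$, and for $r=(1,\ldots,1)$ it is the normal cone of $\bigcap_iF_i$. Write its cycle as $[C_r]=\sum_C\ell_r(C)[C]$. We call $\pi(C)$ the \emph{support} of the component $C$.

Let $m=n$, and view $g$ as a section of $E$. If $C\subseteq E$ is an $n$-dimensional subvariety and $g^{-1}(C)$ is finite, let $g^*[C]$ be the zero-cycle on $X$ given by the intersection multiplicities of the equations $w_i=g_i(x)$ on $C$. Its degree is constant for generic $g$ (Section \ref{sec:degree}), and we denote this constant by $\deg(C)$.

\begin{thm}[All weights]\label{thm:all}
\leavevmode
\begin{enumerate}
\item There is a finite rational polyhedral fan such that $[C_r]$ is constant on the relative interior of each of its cones.
\item For every weight $r$ and every $g$ with $g^{-1}(C_r)$ finite, the limit cycle is defined and $\Lambda_r(g)=g^*[C_r]$.
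\item Given a subvariety $Z$, let $\check Z$ be the union of those supports of components of the cones $C_r$, over all $r$, that are properly contained in $Z$. Let $Z^*$ be a nonempty open subset of $Z\setminus\check Z$. There is a nonempty open subset of $\scrL$ on which, for all weights $r$ at once, the part of $\Lambda_r(g)$ in $Z^*$ has degree
\begin{equation}\label{eq:all}
\dyn{r}:=\sum_{\pi(C)=Z}\ell_r(C)\deg(C).
\end{equation}
If $X$ is complete, the sum of these numbers over all $Z$ is $(L_1\cdots L_n)$.
\end{enumerate}
\end{thm}

\subsection{}
The $T$-stable subvarieties of $E$ are the varieties $E_{Z,I}:=\pi^{-1}(Z)\cap\{w_j=0\text{ for }j\notin I\}$, where $Z$ is a subvariety of $X$ and $I\subseteq[m]$. Such a variety has dimension $n$ exactly when $|I|=\codim Z$. In that case $\deg(E_{Z,I})$ is the number $\deg_{I^c}(Z)$ of points of $Z\cap\bigcap_{j\notin I}G_j$ for generic $g$, counted with multiplicity.

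We say that $r$ is \emph{on a wall} if some component of $C_r$ is not $T$-stable. Off the walls, \eqref{eq:all} splits into local and global factors:
\begin{equation}\label{eq:split}
\dyn{r}=\sum_{|I|=\codim Z}\ell_r(E_{Z,I})\deg_{I^c}(Z).
\end{equation}

\begin{thm}[Walls and chambers]\label{thm:walls}
\leavevmode
\begin{enumerate}
\item A weight $r$ is on a wall if and only if there is a valuation $v$ of $\kk(X)$, centered on a subvariety $Z$ of $X$, such that $v(f_i)\ge r_i$ for all $i$, with equality for more than $\codim Z$ indices.
\item The weights with a given cycle $[C_r]$ form a convex set. Off the walls these sets are open polyhedral cones, which we call \emph{chambers}. Two weights off the walls lie in the same chamber if and only if the segment joining them meets no wall.
\item Let $X$ be complete and the $L_i$ ample. Then two weights $r,q$ satisfy $\Lambda_r(g)=\Lambda_q(g)$ for generic $g$ if and only if $[C_r]=[C_q]$.
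\end{enumerate}
\end{thm}

\subsection{}
All the cycles $[C_r]$ can be read from one normal crossing model. An identically zero $f_i$ only imposes $w_i=0$ on the cones, so for the next theorem we assume that there is none. By de Jong \cite[Theorem 4.1]{dJ} there is a proper, surjective, generically finite morphism $\phi:X'\to X$ from a nonsingular variety such that $\phi^*F_i=\sum_ka_{ik}H_k$, where $\sum_kH_k$ is a strict normal crossing divisor.

A \emph{stratum} is a component $S$ of $\bigcap_{k\in J}H_k$ for some index set $J=J(S)$. Given $S$, put $a_i:=(a_{ik})_{k\in J}$ and
\[
P_S(r):=\{\lambda\in\qq_{>0}^{J}:\langle a_i,\lambda\rangle\ge r_i\text{ for all }i\},\qquad I(\lambda):=\{i:\langle a_i,\lambda\rangle=r_i\}.
\]
Let $M_\lambda\subseteq\zz^J$ be the subgroup generated by the $a_i$ with $i\in I(\lambda)$. We call $\lambda\in P_S(r)$ a \emph{vertex} if $M_\lambda$ has finite index. Near the generic point of $S$ write $\phi^*f_i=u_iz^{a_i}$, where $z_k$ is an equation of $H_k$ and $u_i$ is a unit. For a vertex $\lambda$, let $C_{S,\lambda}\subseteq\phi^*E$ be the closure of the set of points $(x,w)$ with $x\in S$ general and
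\[
w_i=u_i(x)\zeta^{a_i}\quad(i\in I(\lambda)),\qquad w_j=0\quad(j\notin I(\lambda)),\qquad\text{for some }\zeta\in(\kk^*)^J.
\]

\begin{thm}[Explicit formula]\label{thm:det}
A weight $r$ is on a wall if and only if $|I(\lambda)|>\codim\phi(S)$ for some stratum $S$ and some $\lambda\in P_S(r)$. For every weight $r$,
\begin{equation}\label{eq:vertices}
[C_r]=\frac1{\deg\phi}\sum_S\ \sum_{\lambda\text{ vertex of }P_S(r)}[\zz^{J(S)}:M_\lambda]\ \phi_*[C_{S,\lambda}].
\end{equation}
For $r$ outside finitely many hyperplanes, hence for some $r$ in each chamber, this reads
\begin{equation}\label{eq:det}
\ell_r(E_{Z,I})=\frac1{\deg\phi}\sum_S[\kk(S):\kk(Z)]\,\bigl|\det(a_{ik})_{i\in I,\,k\in J(S)}\bigr|.
\end{equation}
The sum is over the strata $S$ with $\phi(S)=Z$ and $\dim S=\dim Z$ for which $P_S(r)$ has a vertex $\lambda$ with $I(\lambda)=I$.
\end{thm}

\begin{example}
Take $f_1=x_0^2x_1$ and $f_2=x_0x_1^2$ on $\pp^2$, as in \cite{Laz,Mon}. Here $\phi$ can be the identity, and the walls are $r_1=2r_2$ and $r_2=2r_1$. The multiplicities along $V(x_0)$, $V(x_1)$ and $V(x_0,x_1)$ are
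\[
(6,3,0)\ \text{ if }r_1/r_2\ge2,\qquad(3,3,3)\ \text{ if }1/2<r_1/r_2<2,\qquad(3,6,0)\ \text{ if }r_1/r_2\le1/2.
\]
The middle chamber carries Lazarsfeld's answer and the outer ones carry Mondal's. On the wall $r_1=2r_2$ the component over $V(x_0)$ is $w_2^2=x_1^3w_1$. The six limit points on that line are then given by $g_2^2=x_1^3g_1$.
\end{example}

\subsection{The ordered range}
We define effective cycles $\Xi^i_I$ on $X$, of codimension $|I|$, for $0\le i\le m$ and $I\subseteq[i]$. Start with $\Xi^0_\emptyset:=[X]$. For $I\subseteq[i-1]$ write $\Xi^{i-1}_I=A+B$, where $A$ consists of the components contained in $F_i$, and put
\[
\Xi^i_I:=A,\qquad\Xi^i_{I\cup\{i\}}:=B\cdot F_i.
\]
Let $\ell^{\ord}(Z,I)$ be the coefficient of $Z$ in $\Xi_I:=\Xi^m_I$, and put $\gamma^{\ord}:=\sum_{Z,I}\ell^{\ord}(Z,I)[E_{Z,I}]$. These coefficients are the lengths in Mondal's formula \cite[Section 5]{Mon}, which states that
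\[
\dyn{\ord}=\sum_I\ell^{\ord}(Z,I)\deg_{I^c}(Z).
\]
Let $\mu_i$ be the largest of the numbers $1$ and $\mult_p(W\cdot F_i)$. Here $W$ runs over the components of the $\Xi^{i-1}_I$ not contained in $F_i$, and $p$ runs over the closed points of $\bigcap_jF_j$.

\begin{thm}[Effective threshold]\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item If $r_i>\mu_ir_{i+1}$ for all $i<m$, then $[C_r]=\gamma^{\ord}$. For $m=n$ it follows that $\dyn{r}=\dyn{\ord}$ for all $Z$, and that
\begin{equation}\label{eq:ordered}
\Lambda_r(g)=\sum_I\Xi_I\cdot\prod_{j\notin I}G_j
\end{equation}
for every $g$ such that each $\Xi_I$ meets $\bigcap_{j\notin I}G_j$ in a finite set.
\item If $X$ is complete and $r_i\ge\mu_ir_{i+1}$ for all $i<n$, then still $\dyn{r}=\dyn{\ord}$ for all $Z$.
\end{enumerate}
\end{thm}

Thus $\gamma^{\ord}$ is the cycle of a chamber, whose walls are given by Theorem \ref{thm:det}. For complete $X$ and ample $L_i$, Theorem \ref{thm:walls} shows that this chamber is exactly the set of weights for which \eqref{eq:ordered} holds for generic $g$.

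\begin{example}
Take $f=(x_1x_2x_3,\,x_1,\,x_2)$ on $\pp^3$. The only wall is $r_1=r_2+r_3$. The multiplicities along the line $V(x_1,x_2)$ and at the point $V(x_1,x_2,x_3)$ are $(2,1)$ if $r_1>r_2+r_3$, and $(3,0)$ otherwise. The least $\nu$ for which Mondal's theorem holds for this system therefore satisfies $\nu^2=\nu+1$, so it is the golden ratio.
\end{example}

\subsection{}
Fix $n\ge2$ and positive integers $\delta,d_1,\ldots,d_n$, and put $D_i:=\delta d_1\cdots d_i$. A \emph{system of type $(\delta;d)$} is an $n$-dimensional projective variety $X\subseteq\pp^N$ of degree $\delta$, for any $N$, together with forms $f_i$ of degree $d_i$. The space $\scrL_i$ is given by all forms of degree $d_i$. For $\delta=1$ these are the systems on $\pp^n$.

\begin{thm}[Optimal threshold]\label{thm:optimal}
Let $r$ be a weight.
\begin{enumerate}
\item Formula \eqref{eq:ordered} holds for generic $g$, for every system of type $(\delta;d)$, if and only if
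\[
r_i>D_i\,r_{i+1}\qquad(1\le i<n).
\]
\item Let $d_2,\ldots,d_n\ge2$. Then $\dyn{r}=\dyn{\ord}$ for every system of type $(\delta;d)$ and every $Z$ if and only if
\[
r_i\ge D_i\,r_{i+1}\qquad(1\le i<n).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The ``if'' part of (2) holds for all degrees. The ``only if'' part needs some restriction on them: for two lines in $\pp^2$ the multiplicities do not depend on $r$, although the limit point may.
\end{rem}

The remaining walls are also controlled by the degrees.

\begin{thm}\label{thm:bound}
For a system of type $(\delta;d)$, every weight on a wall satisfies an equation $\sum_ic_ir_i=0$ with $0\ne c\in\zz^n$ and $|c_i|\le D_n/d_i$ for all $i$.
\end{thm}

\part{Arbitrary weights}

\section{Initial degenerations}

\subsection{}\label{sec:facts}
Let $Y\subseteq E$ be a closed subscheme of pure dimension $n$, and let $r\in\qq^m$ have entries of any sign. Over an affine open set $U\subseteq X$ trivializing the $L_i$, give $w_i$ weight $r_i$ and give $\kk[U]$ weight zero. The lowest weight forms of the elements of the ideal of $Y$ define a subscheme $\In_rY$ of $E$. For integral $r$ it is the fiber over $t=0$ of the closure $\scrY_r$ of
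\[
\{(x,w,t):t\ne0,\ (x,t^{r_1}w_1,\ldots,t^{r_m}w_m)\in Y\};
\]
see \cite[Theorem 15.17]{Eis}. In particular $C_r=\In_r\Gamma$, where $\Gamma\subseteq E$ is the graph of $f$. A subvariety is \emph{$r$-stable} if it is stable under the one-parameter subgroup of $T$ defined by a multiple of $r$. We use the following standard facts.
\begin{enumerate}
\item[(a)] The scheme $\In_rY$ is constant on the relative interiors of the cones of a finite complete rational fan.
\item[(b)] $\In_{r+\epsilon s}Y=\In_s\In_rY$ for all small rational $\epsilon>0$.
\item[(c)] The cycle $[\In_rY]$ depends only on $[Y]$, and linearly; we write it $\In_r[Y]$. It is rationally equivalent to $[Y]$ on $E$.
\item[(d)] The components of $\In_rY$ are $r$-stable. If a variety $Y$ is $s$-stable, then $\In_sY=Y$ and $\In_{q+\lambda s}Y=\In_qY$ for all $q\in\qq^m$ and $\lambda\in\qq$.
\end{enumerate}
For homogeneous ideals in a polynomial ring, (a) and (b) are \cite[Chapter 2 and Proposition 1.13]{Stu}. To reduce to that case, cover $X$ by finitely many sets $U$, present $\kk[U]$ as a quotient of a polynomial ring, and homogenize with a variable of weight zero. Dehomogenization commutes with taking initial ideals. Fact (c) follows from \cite[Lemma 1.7.2]{Ful} applied to the divisor $t=0$ on $\scrY_r$, and (d) is immediate from the definition.

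Fact (a) gives Theorem \ref{thm:all}(1). By (d), a component $C$ of a cone $C_r$ contains the zero section over $\pi(C)$, so its support is closed.

\subsection{}
Let $Y\subseteq E$ be a variety. A valuation $v$ of $\kk(Y)$ has \emph{$r$-type $(Z,I)$} if it has a center on $X$, this center is $Z$, and $v(w_i)\ge r_i$ for all $i$ with equality exactly for $i\in I$. A point of $E$, not necessarily closed, has \emph{type $(Z,I)$} if it lies over the generic point of $Z$ and $w_i\ne0$ at it exactly for $i\in I$.

\begin{lemma}\label{lem:val}
If $\kk(Y)$ has a valuation of $r$-type $(Z,I)$, then $\In_rY$ has a point of type $(Z,I)$. Conversely, if the generic point of a component of $\In_rY$ has type $(Z,I)$, then $\kk(Y)$ has a valuation of $r$-type $(Z,I)$.
\end{lemma}

\begin{proof}
We may assume that $r$ is integral. The function field of $\scrY_r$ is $\kk(Y)(t)$, and its fiber coordinates are the functions $t^{-r_i}w_i$. Given $v$, extend it so that $v(t)=1$, and take its center on $\scrY_r$. Conversely, take a discrete valuation dominating the local ring of $\scrY_r$ along the component, scale it so that $v(t)=1$, and restrict it to $\kk(Y)$.
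\end{proof}

\subsection{}\label{sec:arcs}
Let $\KK$ be an algebraic closure of $\kk((t))$, with the valuation $\ord$ normalized by $\ord(t)=1$. Let $p$ be a closed point of $X$. Choose an affine neighborhood trivializing the $L_i$, and embed it in $\aaa^N$ with $p$ at the origin. An \emph{arc at $p$} is a $\KK$-point $x$ of this neighborhood whose coordinates have positive order. The order of a vector is the least order of its entries. We write $o(t^c)$ for an element of order greater than $c$.

\begin{lemma}\label{lem:arc}
Let $r$ be an integral weight. A closed point $(p,a)$ of $E$ lies on $C_r$ if and only if there is an arc $x$ at $p$ with $f_i(x)=a_it^{r_i}+o(t^{r_i})$ for all $i$.
\end{lemma}

\begin{proof}
Take $Y=\Gamma$. An arc as in the statement gives a $\KK$-point $(x,(t^{-r_i}f_i(x))_i,t)$ of $\scrY_r$ that specializes to $(p,a,0)$. Conversely, choose a curve on $\scrY_r$ through $(p,a,0)$ which is not contained in $t=0$. The completed local ring of one of its branches is finite over $\kk[[t]]$, so it embeds in $\KK$ over $\kk[[t]]$.
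\end{proof}

\begin{lemma}\label{lem:off}
A weight $r$ is off the walls if and only if $|I|\le\codim Z$ whenever $C_r$ has a point of type $(Z,I)$. In that case $[C_s]=[C_r]$ for all $s$ near $r$. The cycle $[C_s]$ is constant along every segment of weights that meets no wall.
\end{lemma}

\begin{proof}
If $r$ is off the walls, a point of type $(Z,I)$ lies on a component $E_{Z',I'}$ with $Z\subseteq Z'$ and $I\subseteq I'$. Hence $|I|\le|I'|=\codim Z'\le\codim Z$. Conversely, a component $C$ whose generic point has type $(Z,I)$ lies in $E_{Z,I}$. If $|I|\le\codim Z$, then $C=E_{Z,I}$ by dimension.

For $r$ off the walls, (b) and (d) give $[C_{r+\epsilon s}]=[C_r]$ for every $s$ and small $\epsilon$. So all cones of the fan in (a) that contain $r$ carry the same cycle, which proves local constancy. The fan cuts a segment into finitely many intervals with rational endpoints. Local constancy at these endpoints gives the last assertion.
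\end{proof}

\section{Proof of the formula for the limit cycle}

\subsection{Proof of Theorem \ref{thm:all}(2)}
Let $\scrY_r$ be the family with special fiber $C_r$; it is a variety of dimension $n+1$. Consider the subscheme $\Sigma'\subseteq\scrY_r$ given locally by the $n$ equations $w_i=g_i(x)$. It embeds as a closed subscheme of $X\times\aaa^1$, and for $t\neq0$ it is the scheme \eqref{eq:system}. All its components have dimension at least one, and its fiber $g^{-1}(C_r)$ over $t=0$ is finite. So the components that meet $t=0$ are curves not contained in $t=0$. These are the components of $\Sigma$ that meet $t=0$, and $\Lambda_r(g)$ is defined.

At a point of this fiber, $t,w_1-g_1,\ldots,w_n-g_n$ is a system of parameters on $\scrY_r$. We compute its multiplicity twice by the associativity formula \cite[Example 7.1.8]{Ful}. Cutting first by the $w_i-g_i$ gives the coefficient of the point in $\Lambda_r(g)$. Cutting first by $t$ gives its coefficient in $g^*[C_r]$. \qed

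\subsection{}\label{sec:degree}
Since the $\scrL_i$ are base-point free, evaluation $X\times\scrL\to E$ is a surjection of vector bundles on $X$. The preimage of a subvariety $B\subseteq E$ is therefore a variety $\tilde B$ of dimension $\dim B-n+\dim\scrL$. The fiber of $\tilde B\to\scrL$ over $g$ is $g^{-1}(B)$. This has two consequences.
\begin{enumerate}
\item[(i)] If $\dim B<n$, then $g^{-1}(B)$ is empty for generic $g$.
\item[(ii)] If $\dim C=n$, then $g^{-1}(C)$ is finite for generic $g$, and it lies in the nonsingular locus of $C$ by (i). So $g^*[C]$ is the cycle of the fiber of $\tilde C\to\scrL$. Its degree is the degree of this map, or zero if the map is not dominant.
\end{enumerate}
If $X$ is complete, $\deg(C)$ is the degree of the Gysin pull-back of $[C]$ by any section of $E$ \cite[Corollary 6.5]{Ful}. Extending $\deg$ linearly to cycles, we get from \ref{sec:facts}(c)
\begin{equation}\label{eq:conserve}
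\deg(\In_s[C])=\deg(C)\quad\text{for all }s,\text{ if $X$ is complete.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:all}(3)}
By (1), only finitely many varieties $C$ occur as components of the cones $C_r$. So one open set of sections $g$ satisfies (ii) for all of them. By (i) we may also require that $g^{-1}(C)\subseteq Z^*$ if $\pi(C)=Z$, and that $g^{-1}(C)\cap Z=\emptyset$ if $\pi(C)\not\subseteq Z$. For all other $C$ we have $g^{-1}(C)\subseteq\check Z$. Now \eqref{eq:all} follows from (2). The last assertion is \eqref{eq:conserve} for $C=\Gamma$. \qed

\begin{rem}
In \cite{Mon} the components of $\Sigma$ are counted with the lengths of the scheme \eqref{eq:system}. For generic $g$ this agrees with our convention, for all $r$ at once. Indeed, the cones of the components of $\Sing X$ are finite in number and have dimension less than $n$, so $g$ misses them by (i). Hence no component of $\Sigma$ that meets $t=0$ lies in $\Sing X\times\aaa^1$. Along the other components, lengths and multiplicities coincide.
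\end{rem}

\section{Walls and chambers}

\subsection{Proof of Theorem \ref{thm:walls}(1)}
We have $\kk(\Gamma)=\kk(X)$, with $w_i=f_i$. A valuation as in the statement gives a point of $C_r$ of type $(Z,I)$ with $|I|>\codim Z$, by Lemma \ref{lem:val}. So $r$ is on a wall by Lemma \ref{lem:off}. Conversely, the generic point of a component that is not $T$-stable has type $(Z,I)$ with $|I|>\codim Z$, and Lemma \ref{lem:val} provides the valuation. \qed

\subsection{Proof of Theorem \ref{thm:walls}(2)}
Suppose that $[C_r]=[C_q]$. We may take $q$ integral. Put $\sigma:=q-r$. Choose points $r=s_0,s_1,\ldots,s_k=q$, in this order on the segment, such that the cycle of the cone has a constant value $\gamma_j$ on each open interval $(s_{j-1},s_j)$. The components of $[C_r]=[C_q]$ are both $r$-stable and $q$-stable, hence $\sigma$-stable. So $\gamma_1=\gamma_k=[C_q]$.

For $0<j<k$, the weight $q$ is the sum of $s_j$ and a positive multiple of $\sigma$. By \ref{sec:facts}(b) and (d),
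\begin{equation}\label{eq:cross}
\gamma_j=\In_{-q}[C_{s_j}],\qquad\gamma_{j+1}=\In_q[C_{s_j}].
\end{equation}
If all components of all $C_{s_j}$ are $q$-stable, the cycle is therefore constant on the whole segment. Suppose they are not. Among the supports of the components that are not $q$-stable, choose one, say $Z$, which is maximal for inclusion.

An $n$-dimensional variety $C\subseteq E$ with support $Z$ has a generic fiber over $Z$, defined by a prime $\ppp_C\subseteq\kk(Z)[w]$ of dimension $\codim Z$. For a cycle $\gamma$ with $q$-stable components, let $\omega(\gamma)$ be the sum of the numbers $\omega(\ppp_C)$ of Lemma \ref{lem:degree} over its components $C$ with support $Z$, weighted by their coefficients.

We compare the contributions of a component $C$ of $C_{s_j}$ to $\omega(\gamma_j)$ and to $\omega(\gamma_{j+1})$, using \eqref{eq:cross}.
\begin{itemize}
\item If $C$ is $q$-stable, the two contributions are equal.
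\item If $C$ is not $q$-stable and $\pi(C)\ne Z$, then $Z\not\subseteq\pi(C)$ by maximality. Both contributions vanish.
\item If $C$ is not $q$-stable and $\pi(C)=Z$, then $\ppp_C$ is not homogeneous. Initial ideals commute with localization on $X$, so by Lemma \ref{lem:degree} the contribution to $\omega(\gamma_{j+1})$ is strictly smaller.
\end{itemize}
The third case occurs at least once. Hence $\omega(\gamma_k)<\omega(\gamma_1)$, a contradiction. This proves convexity.

Off the walls the sets in question are open by Lemma \ref{lem:off}. They are polyhedral because they are convex and are finite unions of relatively open polyhedral cones. The assertion about segments follows from convexity and Lemma \ref{lem:off}. \qed

\subsection{Proof of Theorem \ref{thm:walls}(3)}
Let $C$ be a component of a cone. For $s$ in the interior of a maximal cone of the fan of $C$, the scheme $\In_sC$ is $T$-stable by \ref{sec:facts}(b) and (d). It is nonempty because $C$ meets the zero section. Each of its components $E_{Z,I}$ has positive degree by ampleness, so $\deg(C)>0$ by \eqref{eq:conserve}. For generic $g$, the sets $g^{-1}(C)$ are thus nonempty, and they are pairwise disjoint by \ref{sec:degree}(i). Hence $g^*[C_r]$ determines $[C_r]$. The converse is Theorem \ref{thm:all}(2). \qed

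\subsection{Proof of Theorem \ref{thm:det}}
Let $v$ be a valuation of $\kk(X')$ with center $Z'$ on $X'$ and with $v(f_i)\ge r_i$ for all $i$. Let $S$ be the smallest stratum containing $Z'$, and put $\lambda:=(v(z_k))_{k\in J(S)}$. Then $v(f_i)=\langle a_i,\lambda\rangle$, so $\lambda\in P_S(r)$. Also $\phi(S)$ contains the center of $v$ on $X$. Conversely, each $\lambda\in P_S(r)$ arises from a monomial valuation, whose center on $X$ is $\phi(S)$. Since $\phi$ is proper, every valuation of $\kk(X)$ centered on $X$ extends to one centered on $X'$. So the description of the walls follows from Theorem \ref{thm:walls}(1).

\subsubsection{}
Let $r$ be integral. The family $\scrY_r$ for $X'$ maps properly, with degree $\deg\phi$, onto the family for $X$. Pushing forward the divisor of $t$ \cite[Proposition 1.4]{Ful} reduces \eqref{eq:vertices} to the case $X=X'$. By \cite[Example 1.2.3]{Ful},
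\[
[C_r]=\sum_ve_v\,[\kappa(v):\kk(C_v)]\,[C_v].
\]
Here $v$ runs over the valuations of $\kk(X)(t)$ with $v(t)=1$ whose center $C_v$ on $\scrY_r$ has dimension $n$. The residue field of $v$ is $\kappa(v)$, and $e_v$ is the index of $\zz$ in its value group.

\subsubsection{}
Given such a $v$, define $Z'$, $S$, $J$ and $\lambda$ as above. Put $M':=\{a\in\zz^J:\langle a,\lambda\rangle\in\zz\}$, and for $a\in M'$ let $\xi^a$ be the residue of $z^at^{-\langle a,\lambda\rangle}$. On $C_v$ we have $w_i=u_i\xi^{a_i}$ for $i\in I(\lambda)$, and $w_j=0$ otherwise. Hence $\kk(C_v)=\kk(Z')(\xi^a:a\in M_\lambda)$, and
\[
n=\dim C_v\le\dim Z'+\operatorname{rank}M_\lambda\le\dim S+|J|=n.
\]
It follows that $Z'=S$, that $\lambda$ is a vertex, and that the $\xi^a$ with $a\in M'$ are linearly independent over $\kk(S)$.

Expand an element of the regular local ring $\scrO_{X\times\aaa^1,S\times0}$ in distinct monomials in $(z,t)$ with unit coefficients. By this linear independence the terms of least value do not cancel. So $v$ is the monomial valuation with weights $(\lambda,1)$, and $C_v=C_{S,\lambda}$. Conversely, for every vertex $\lambda$ this monomial valuation has the $n$-dimensional center $C_{S,\lambda}$. It satisfies $e_v=[\zz^J:M']$ and $\kappa(v)=\kk(S)(\xi^a:a\in M')$. Therefore
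\[
e_v\,[\kappa(v):\kk(C_v)]=[\zz^J:M']\,[M':M_\lambda]=[\zz^J:M_\lambda],
\]
which proves \eqref{eq:vertices}.

\subsubsection{}
If $|I(\lambda)|>|J|$, then $(r_i)_{i\in I(\lambda)}$ lies in the column space of $(a_{ik})_{i\in I(\lambda),k\in J}$, which is a proper subspace. So for $r$ outside finitely many hyperplanes every vertex has $|I(\lambda)|=|J|$. Then $C_{S,\lambda}$ is the coordinate subbundle of $\phi^*E$ over $S$ with index set $I(\lambda)$, and $[\zz^J:M_\lambda]$ is the absolute value of the determinant. Pushing forward gives \eqref{eq:det}. \qed

\part{The ordered range}

\section{An effective threshold}

\subsection{Proof of Theorem \ref{thm:threshold}(1)}
Let $\Omega$ be the convex set of weights with $r_i>\mu_ir_{i+1}$ for all $i<m$. We show that $\Omega$ meets no wall, and then compute the cycle at one point of $\Omega$. The first step is an effective form of the codimension bound in \cite[Section 3]{Mon}.

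\subsubsection{}
Let $r\in\Omega$ be integral, and let $(p,a)$ be a closed point of $C_r$. For $i=0,\ldots,m$ we construct a set $I_i\subseteq[i]$, a component $W_i$ of $\Xi^i_{I_i}$, and an arc $x^{(i)}$ at $p$ on $W_i$, such that
\begin{equation}\label{eq:chain}
a_j=0\quad(j\in[i]\setminus I_i),\qquad f_j(x^{(i)})=a_jt^{r_j}+o(t^{r_j})\quad(j>i).
\end{equation}
For $i=0$ take $W_0=X$ and use Lemma \ref{lem:arc}. Suppose the data for $i-1$ are given.

If $W_{i-1}\subseteq F_i$, then $f_i(x^{(i-1)})=0$, and so $a_i=0$. We keep the same set, variety and arc.

Otherwise we apply Lemma \ref{lem:move}. Since $\ord f_i(x^{(i-1)})\ge r_i$, it gives an arc $x^{(i)}$ at $p$ on $W_{i-1}\cap F_i$ with
\[
\ord(x^{(i)}-x^{(i-1)})\ge r_i/\mu_i>r_j\qquad\text{for all }j>i.
\]
The $f_j$ are polynomials in the coordinates, so $f_j(x^{(i)})-f_j(x^{(i-1)})=o(t^{r_j})$ for $j>i$. Let $W_i$ be a component of $W_{i-1}\cap F_i$ containing $x^{(i)}$, and put $I_i:=I_{i-1}\cup\{i\}$. Then \eqref{eq:chain} holds.

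At $i=m$ we obtain $(p,a)\in E_{W_m,I_m}$. Thus $C_r$ is contained in the union of the components of $\gamma^{\ord}$, which are $T$-stable of dimension $n$. Hence $r$ is off the walls, and $[C_r]$ is constant on $\Omega$ by Lemma \ref{lem:off}.

\subsubsection{}
Let $e_1,\ldots,e_m$ be the standard basis of $\qq^m$. If $\epsilon_2,\ldots,\epsilon_m>0$ are chosen successively small enough, then $r:=e_1+\epsilon_2e_2+\cdots+\epsilon_me_m$ lies in $\Omega$, and $[C_r]=\In_{e_m}\cdots\In_{e_1}[\Gamma]$ by \ref{sec:facts}(b). For a subvariety $W\subseteq X$ and $I\subseteq[i]$ put
\[
Y^i(W,I):=\{(x,w):x\in W,\ w_j=0\text{ for }j\in[i]\setminus I,\ w_j=f_j(x)\text{ for }j>i\},
\]
and extend this notation linearly to cycles $W$. We have $\Gamma=Y^0(X,\emptyset)$.

If $W\subseteq F_i$, then $Y^{i-1}(W,I)=Y^i(W,I)$, and this variety is $e_i$-stable. If $W\not\subseteq F_i$, then $\scrO_W[t,w_i]/(f_i-tw_i)$ has no $t$-torsion. So the degeneration of $Y^{i-1}(W,I)$ by $e_i$ replaces the equation $w_i=f_i$ by $f_i=0$:
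\[
\In_{e_i}[Y^{i-1}(W,I)]=Y^i(W\cdot F_i,\,I\cup\{i\}).
\]
By induction $\In_{e_i}\cdots\In_{e_1}[\Gamma]=\sum_IY^i(\Xi^i_I,I)$. For $i=m$ this is $\gamma^{\ord}$. The remaining assertions follow from Theorem \ref{thm:all} and \eqref{eq:split}. \qed

\subsection{Proof of Theorem \ref{thm:threshold}(2)}
Fix $s\in\Omega$. Then $r+\epsilon s\in\Omega$ for all $\epsilon>0$, so by (1) and \ref{sec:facts}(b)
\[
\gamma^{\ord}=\sum_C\ell_r(C)\In_s[C].
\]
By \eqref{eq:all} and \eqref{eq:conserve}, it suffices to show that every component of $\In_sC$ has the same support as $C$.

Suppose that $C$ has support $Z$, and that $\In_sC$ has a component with support $Z'\subsetneq Z$. That component occurs in $\gamma^{\ord}$, so it is $E_{Z',I}$ with $|I|=\codim Z'$. By Lemma \ref{lem:val}, $\kk(C)$ has a valuation $v$ of $s$-type $(Z',I)$. Replace $X$ by an affine open set meeting $Z'$, and choose a regular function $h$ that vanishes on $Z'$ but not on $Z$. Then $c:=v(h)$ is a positive rational number.

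We now add $h$ as an $(n+1)$-st equation. Let $\hat\Gamma$ be the graph of $(f_1,\ldots,f_n,h)$, and let $\hat C$ be the graph of $h$ on $C$. Then $\hat C$ is a component of $\In_{(r,0)}\hat\Gamma$. On $\hat C$ the valuation $v$ has $(s,c)$-type $(Z',I\cup\{n+1\})$. By Lemma \ref{lem:val} and \ref{sec:facts}(b), for small $\epsilon$ the cone $\In_{(r+\epsilon s,\epsilon c)}\hat\Gamma$ has a point of type $(Z',I\cup\{n+1\})$. So the weight $(r+\epsilon s,\epsilon c)$ is on a wall of the enlarged system, by Lemma \ref{lem:off}.

But the constants $\mu_1,\ldots,\mu_{n-1}$ of the enlarged system are no larger than before, and $\epsilon c$ tends to zero while $r_n>0$. So for small $\epsilon$ this weight satisfies the strict inequalities of (1) with $m=n+1$. It is then off the walls, a contradiction. \qed

\section{Systems of given degrees}

\subsection{Proof of Theorem \ref{thm:optimal}: sufficiency}
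By B\'ezout's theorem, each component $W$ of $\Xi^{i-1}_I$ has degree at most $\delta d_1\cdots d_{i-1}$. If $W\not\subseteq F_i$, then $\mult_p(W\cdot F_i)\le d_i\deg W\le D_i$. Thus $\mu_i\le D_i$, and Theorem \ref{thm:threshold} applies.

\subsection{Proof of Theorem \ref{thm:optimal}: necessity}
We take $r$ integral and fix $i<n$. Let $x_0,\ldots,x_n$ be coordinates on $\aaa^{n+1}$, with origin $O$. Let $X\subseteq\pp^{n+1}$ be the closure of the hypersurface $x_1=x_0^\delta$, and put
\[
f_j:=x_{j+1}-x_j^{d_j}\quad(j<i),\qquad f_i:=x_i^{d_i},\qquad f_j:=x_j\quad(j>i+1).
\]
The polynomial $f_{i+1}$ will be $x_0$ or $x_0x_{i+1}$. We homogenize each $f_j$ to degree $d_j$, but compute only in the affine chart.

For $j<i$, the scheme $X\cap F_1\cap\cdots\cap F_j$ is an affine space with coordinates $x_0,x_{j+2},\ldots,x_n$. For $j=i-1$ we have $f_i=x_0^{D_i}$ on this space. So the first $i$ steps of the ordered procedure give $D_i[V(x_0,\ldots,x_i)]$, which lies in $F_{i+1}$. The remaining equations cut it down to the $x_{i+1}$-axis $Z$. In the chart we thus have
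\begin{equation}\label{eq:example}
\gamma^{\ord}=D_i\,[E_{Z,[n]\setminus\{i+1\}}].
\end{equation}

\subsubsection{}
For (1), suppose that $r_i\le D_ir_{i+1}$, and take $f_{i+1}:=x_0$. Consider the arc with
\[
x_0=t^{r_{i+1}},\qquad x_1=x_0^\delta,\qquad x_{j+1}=x_j^{d_j}\quad(1\le j<i),\qquad x_j=0\quad(j>i).
\]
On it $f_i=t^{D_ir_{i+1}}$ and $f_{i+1}=t^{r_{i+1}}$, and all other $f_j$ vanish. By Lemma \ref{lem:arc}, $C_r$ has a point over $O$ with $w_{i+1}=1$. Since $w_{i+1}$ vanishes on \eqref{eq:example}, we get $[C_r]\ne\gamma^{\ord}$. By Theorem \ref{thm:walls}(3), formula \eqref{eq:ordered} fails for generic $g$.

\subsubsection{}
For (2), suppose that $r_i<D_ir_{i+1}$. Take $f_{i+1}:=x_0x_{i+1}$, which is allowed since $d_{i+1}\ge2$. We solve the equations $f_j=a_jt^{r_j}$ on $X$ over $\KK$.

Choose $a_i\neq0$ and a root of $x_i^{d_i}=a_it^{r_i}$. For $j=i-1,\ldots,1$ choose a root of $x_j^{d_j}=x_{j+1}-a_jt^{r_j}$. For all but finitely many $a_j$ we have $\ord x_j=\min(\ord x_{j+1},r_j)/d_j$. Finally choose a root of $x_0^\delta=x_1$. Then
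\[
0<\ord x_0\le r_i/D_i<r_{i+1}.
\]
Hence $x_{i+1}:=a_{i+1}t^{r_{i+1}}/x_0$ has positive order, as does $x_j:=a_jt^{r_j}$ for $j>i+1$. This is an arc at $O$.

By Lemma \ref{lem:arc}, $(O,a)\in C_r$ for a dense set of $a\in\kk^n$. So the fiber $\pi^{-1}(O)$, which has degree one, is a component of $C_r$. The multiplicity at $O$ for the weight $r$ is therefore positive, whereas the ordered multiplicity at $O$ is zero by \eqref{eq:example}. \qed

\subsection{Proof of Theorem \ref{thm:bound}}
By Theorem \ref{thm:walls}(1) there are a valuation $v$ with center $Z$ and a set $I$ of $\codim Z+1$ indices such that $v(f_i)=r_i$ for $i\in I$. Work in a standard affine chart meeting $Z$. Choose $\dim Z$ coordinates $u$ that are algebraically independent on $Z$. Every nonzero polynomial in $u$ then has value zero.

The $n+1$ functions $u$ and $f_i$ $(i\in I)$ are algebraically dependent on $X$. Let $\Phi$ be a minimal dependent subfamily, and let $P=\sum_\alpha P_\alpha(u)f^\alpha$ be its irreducible relation. For $f_i\in\Phi$, complete $\Phi\setminus\{f_i\}$ to a transcendence basis of $\kk(X)$ by coordinates $y$. By B\'ezout's inequality,
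\[
\deg_{f_i}P=[\kk(\Phi):\kk(\Phi\setminus\{f_i\})]\le[\kk(X):\kk(\Phi\setminus\{f_i\},y)]\le D_n/d_i.
\]
Each nonzero term of $P$ has value $\langle\alpha,r\rangle$. The sum vanishes on $X$, so the least value is attained at two different exponents $\alpha$ and $\beta$. Take $c:=\alpha-\beta$. \qed

\appendix

\section{Two algebraic lemmas}

\subsection{}
Let $\kappa$ be a field and $\rho\ge0$ an integer. Grade $\kappa[w]=\kappa[w_1,\ldots,w_m]$ by $\deg w_i=q_i\in\zz_{>0}$. For a homogeneous ideal $\mathfrak a$ of dimension at most $\rho$, put
\[
\omega(\mathfrak a):=\lim_{d\to\infty}d^{-\rho}\dim_\kappa(\kappa[w]/\mathfrak a)_{\le d}.
\]
The limit exists because the Hilbert series is rational, with poles of order at most $\rho$ at roots of unity. A prime filtration shows that $\omega(\mathfrak a)$ is a linear function of the $\rho$-dimensional cycle of $\mathfrak a$.

\begin{lemma}\label{lem:degree}
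If $\ppp\subseteq\kappa[w]$ is a prime of dimension $\rho$ that is not homogeneous, then $\omega(\In_q\ppp)<\omega(\In_{-q}\ppp)$.
\end{lemma}

\begin{proof}
Put $B:=\kappa[w]/\ppp$. Let $B_{\le d}$ and $B_{>d}$ be the spans in $B$ of the monomials of degree at most $d$ and greater than $d$. Then
\[
\dim(\kappa[w]/\In_{-q}\ppp)_{\le d}=\dim B_{\le d},\qquad\dim(\kappa[w]/\In_q\ppp)_{\le d}=\dim B/B_{>d}.
\]
The difference of these numbers is $\dim(B_{\le d}\cap B_{>d})$.

Since $\ppp$ is not homogeneous, it has an element whose part $b$ of degree at most $d_0$ is not in $\ppp$, for some $d_0$. Thus $0\ne b\in B_{\le d_0}\cap B_{>d_0}$. The homogeneous elements of $\ppp$ generate a prime $\ppp^*\subsetneq\ppp$, which has dimension at least $\rho+1$. Multiplication by $b$ embeds $(\kappa[w]/\ppp^*)_d$ in $B_{\le d+d_0}\cap B_{>d+d_0}$. For large and sufficiently divisible $d$ the former space has dimension at least $cd^\rho$, with $c>0$ fixed.
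\end{proof}

The second lemma uses the notation of Section \ref{sec:arcs}.

\begin{lemma}\label{lem:move}
Let $W\subseteq\aaa^N$ be a variety through the origin $p$. Let $f$ be a polynomial that vanishes at $p$ but not on $W$, and put $\mu:=\mult_p(W\cdot V(f))$. For every arc $x$ at $p$ on $W$ there is an arc $x'$ at $p$ on $W\cap V(f)$ such that
\[
\ord(x-x')\ge\frac{\ord f(x)}{\mu}.
\]
\end{lemma}

\begin{proof}
The ring $A:=\hat\scrO_{W,p}$ is reduced and equidimensional. Choose $\dim W-1$ linear forms $u$ that generate a reduction of the maximal ideal of $A/fA$. Then $A$ is finite over the power series ring $R:=\kk[[u,f]]$. Since $f$ is not a zero-divisor, the rank of $A$ over $R$ is
\[
e(u,f;A)=e(u;A/fA)=\mu,
\]
where $e$ is the Samuel multiplicity.

The coordinates of $x$ lie in a finite, hence complete, extension of $\kk((t))$. So $x$ defines a homomorphism $A\to\KK$, which restricts to the point $b:=(u(x),f(x))$ of $R$. Consider also the point $b':=(u(x),0)$ of $R$. As $A$ is local and finite over $R$, there are finitely many homomorphisms $A\to\KK$ extending $b'$, and each gives an arc $x'$ at $p$ on $W\cap V(f)$. Choose a linear form $y$ over $\kk$ such that $\ord y(x-x')=\ord(x-x')$ for all these arcs.

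Let $P\in R[\tau]$ be the characteristic polynomial of $y$ acting on $A\otimes_R\operatorname{Frac}R$. It is monic of degree $\mu$. It is a product of powers of the minimal polynomials $Q$ of $y$ in the rings $A/\ppp$, where $\ppp$ runs over the minimal primes of $A$. In particular $P(y)=0$ in $A$. Since $R$ is normal, $R[\tau]/(Q)$ is a subring of $A/\ppp$, and $A/\ppp$ is finite over it. By lying over, each root of $P(\tau;b')$ is therefore $y(x')$ for one of the arcs $x'$.

Now $P(y(x);b)=0$, and the coefficients of $P(\tau;b)-P(\tau;b')$ have order at least $\ord f(x)$. Hence $\ord P(y(x);b')\ge\ord f(x)$. The element $P(y(x);b')$ is a product of $\mu$ factors of the form $y(x-x')$, so one of them has order at least $\ord f(x)/\mu$.
\end{proof}

\end{document}
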